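# Bogoliubov spectrum, surface rotons and the dynamic structure factor of a trapped spin-orbit coupled BEC beyond the band projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-energy excitations of a trapped quasi-two-dimensional Bose-Einstein condensate (BEC) with anisotropic spin-orbit coupling (SOC) of strength $\eta$, keeping both helicity bands. Within Gross-Pitaevskii theory we prove expansions to every order in $1/\eta$ for the ground state, the Bogoliubov frequencies, and the density and spin dynamic structure factors. They hold for miscible, balanced and immiscible interactions, and give the leading violation of Kohn's theorem explicitly. The immiscible condensate has rotons whose Bragg response is one-sided. In a large cloud they bind to two points of the surface, with a gap proportional to the cube root of the chemical potential.

## I. Introduction

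Collective modes are among the most precisely measured properties of a trapped condensate [1]. Spin-orbit coupling changes them qualitatively, because it breaks Galilean invariance and produces two degenerate band minima [2]. When one minimum is occupied, the other supports a roton. This was predicted for the uniform gas with one-dimensional Raman coupling [3] and observed by Bragg spectroscopy [4].

For Raman coupling, trapped modes have been studied with sum rules, hydrodynamics and numerics [3,5,6], and limits of the ground state have been established rigorously [7]. For two-dimensional coupling there are numerical and variational studies of the isotropic Rashba gas [8]. The uniform anisotropic gas was treated by Stanescu, Anderson and Galitski [2], who obtained its effective mass and Bogoliubov branches. The closest work is that of Kaur and Ghosh [9]. They projected the trapped anisotropic system onto the two band minima and solved the Bogoliubov-de Gennes (BdG) equations numerically. For immiscible interactions they reported a minimum at finite momentum and an asymmetric dynamic structure factor (DSF). To our knowledge, no treatment of these trapped excitations with controlled errors is available.

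Here we give such a treatment for the unprojected Hamiltonian. The projected model is the zeroth term of our expansion. Its spectrum is independent of $\eta$ and its DSF is symmetric, which corrects several conclusions of Ref. [9]. The true SOC effects lie in the higher terms, which we construct to all orders. Section II introduces the model and gives the spectrum, the dipole frequencies and the roton levels. Section III treats the structure factor. The proofs are in the appendices.

## II. Model Hamiltonian for the SOC-BEC and its collective excitations

We first describe the full and projected models, and then compare their excitations.

### A. Anisotropic spin-orbit coupling and the Gross-Pitaevskii energy

We set $\hbar=m=\omega_\rho=1$, normalize the spinor $\psi$ to one, and absorb the atom number into the couplings $g>0$ and $g_{+-}\ge0$. After relabelling the spin axes and adding a constant, the Hamiltonian of Refs. [2,9] is

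$$\hat h=\tfrac12\mathbf p^2-\eta p_x\sigma_z-\eta'p_y\sigma_x+\tfrac12\eta^2+V,\qquad V=\tfrac12(x^2+y^2).\tag{1}$$

With $n=\psi^\dagger\psi$ and $s_z=\psi^\dagger\sigma_z\psi$, the Gross-Pitaevskii (GP) energy is

$$\mathcal E=\langle\psi,\hat h\psi\rangle+\tfrac14\int\left[(g+g_{+-})n^2+(g-g_{+-})s_z^2\right].\tag{2}$$

We fix $\lambda=\eta'/\eta\in(0,1)$ and write

$$b=1-\lambda^2,\qquad \epsilon=1/\eta,\qquad \delta=g_{+-}-g .$$

The substitution $\psi=e^{i\eta x\sigma_z}\phi$ preserves $n$ and $s_z$. It turns $\hat h$ into

$$h_\epsilon=\tfrac12\mathbf p^2+V-\frac{\lambda}{\epsilon}\Gamma(2\eta x)p_y,\qquad \Gamma(\theta)=\sigma_x\cos\theta+\sigma_y\sin\theta.\tag{3}$$

The projected model of Ref. [9] replaces $\hat h$ by $\frac12(p_x-\eta\sigma_z)^2+\frac b2p_y^2+V$. The same substitution turns this into

$$h_0=\tfrac12(p_x^2+bp_y^2)+V,\tag{4}$$

from which $\eta$ has disappeared.

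Let $G=\min\{g,(g+g_{+-})/2\}$. Let $f>0$ be the unique normalized scalar GP ground state, so that

$$Lf=0,\qquad L=h_0+Gf^2-\mu\ge0.$$

The interaction energy density is $Gn^2/2$ plus a nonnegative term, which is $|\delta|s_z^2/4$ for $\delta\le0$ and $\delta(n^2-s_z^2)/4$ for $\delta\ge0$. Also $|\partial_i\phi|\ge|\partial_i|\phi||$. Hence the projected ground states are exactly $f\zeta$, where $\zeta$ is a constant unit spinor whose polarization $s=\zeta^\dagger\sigma_z\zeta$ is

- $0$ for $\delta<0$ (miscible),
- arbitrary for $\delta=0$ (balanced),
- $\pm1$ for $\delta>0$ (immiscible).

We call this compact manifold of spinors $\mathcal Z$.

### B. Bogoliubov-de Gennes spectrum

A fluctuation $ue^{-i\omega t}+v^*e^{i\omega t}$ about a ground state $\phi$ obeys

$$\mathcal KW=\omega\Sigma W,\qquad \mathcal K=\mathrm{diag}(h_\epsilon,h_\epsilon^*)-\mu_\epsilon+B(\phi).\tag{5}$$

Here $W=(u,v)$, $\Sigma=\mathrm{diag}(1,-1)$, and the star denotes complex conjugation. The Hermitian matrix $B$ is the Hessian of the interaction density and is quadratic in $\phi,\phi^*$. Modes are normalized by $\langle W,\Sigma W\rangle=1$.

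We begin with the projected operator $\mathcal K_0$. Choose a unit spinor $\zeta_\perp\perp\zeta$ with $\zeta^\dagger\sigma_z\zeta_\perp=\sqrt{1-s^2}$. For $\phi=(f+\alpha)\zeta+\beta\zeta_\perp$, the quadratic part of $\mathcal E-\mu\|\phi\|^2$ is

$$\langle\alpha,L\alpha\rangle+\langle\beta,L\beta\rangle+\int f^2\left[2G(\mathrm{Re}\,\alpha)^2+\begin{cases}|\delta|(\mathrm{Re}\,\beta)^2,&\delta\le0\\ \delta|\beta|^2,&\delta\ge0\end{cases}\right].\tag{6}$$

This form is nonnegative and vanishes only on the tangent space of $f\mathcal Z$.

The density modes are $(u_0\zeta,v_0\zeta^*)$, with real scalar amplitudes satisfying

$$L(u_0-v_0)=\omega(u_0+v_0),\qquad (L+2Gf^2)(u_0+v_0)=\omega(u_0-v_0).\tag{7}$$

For $\delta\le0$ the spin modes follow on replacing $\zeta$ by $\zeta_\perp$ and $2G$ by $|\delta|$. For $\delta>0$ they are $(\chi_j\zeta_\perp,0)$, where

$$(L+\delta f^2)\chi_j=\Delta_j\chi_j,\qquad 0<\Delta_0\le\Delta_1\le\cdots.\tag{8}$$

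These modes move an atom to the empty band minimum. They are the rotons.

The equation $Lf=0$ gives $L(xf)=-\partial_xf$, $L(yf)=-b\,\partial_yf$ and $(L+2Gf^2)\partial_if=-x_if$. The projected dipole frequencies therefore have the Kohn values

$$\Omega_x=1,\qquad\Omega_y=\sqrt b .$$

For $\lambda=0.78$ these are $1$ and $0.626$, whereas Ref. [9] reports $0.3$. The BdG matrix printed there lacks the complex conjugation in its diagonal hole blocks, which may explain the discrepancy. Moreover, a mode of definite parity has $k_{\rm rms}^2=\eta^2+k_{\rm rms}^2|_{\eta=0}$. A dip in a plot of $\omega$ against $k_{\rm rms}$ therefore moves with $\eta$ even though no frequency changes.

We now turn to the full model. Let $\mathcal H$ be the energy space, with squared norm $\|\nabla\phi\|^2+\|\mathbf r\phi\|^2$.

**Result 1 (Appendix A).** *Fix $\lambda,g,g_{+-}$, an integer $N\ge1$, and a frequency $\Lambda>0$ outside the projected spectrum. For all small $\epsilon$ and every ground state $\phi$ of the full model, there is a $\zeta\in\mathcal Z$ for which the following hold.*

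*(a) In $\mathcal H$,*

$$\phi=\sum_{n=0}^N\epsilon^n\Phi_n(\mathbf r,2\eta x)+O(\epsilon^N),\tag{9}$$

$$\Phi_0=f\zeta,\qquad \Phi_1=\frac\lambda2\Gamma p_yf\zeta-\frac{\lambda^2}{2}\left(L^{-1}p_xp_y^2f\right)\sigma_z\zeta .$$

*(b) A projected level $\omega_0\in(0,\Lambda)$ of multiplicity $m$ gives exactly $m$ real frequencies. Up to $O(\epsilon^N)$, they are the eigenvalues of a Hermitian $m\times m$ matrix $\omega_0+\sum_{n=1}^N\epsilon^nM_n$. The span of these modes has a $\Sigma$-orthonormal basis with an expansion of the form (9) in $L^2$. If $m=1$, all odd $M_n$ vanish.*

*(c) Apart from these frequencies and their negatives, every BdG eigenvalue with $|\omega|<\Lambda$ is $O(\epsilon^N)$.*

*All coefficients are obtained recursively from linear problems that do not contain $\eta$. The errors are uniform in $\zeta$.*

Part (c) shows that the sliding mode of the miscible stripe pattern is softer than any power of $1/\eta$, although the trap breaks translation symmetry. Part (b) shows that simple levels do not shift before order $\eta^{-2}$.

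For the dipole modes we can give this shift explicitly. Put $A_x=\frac12\sigma_zp_y^2$ and $A_y=\sigma_zp_xp_y$, and define the projected response functions

$$R_i=\langle F_i,(\mathcal K_0-\Omega_i\Sigma)^{-1}F_i\rangle,\qquad F_i=\big(A_if\zeta,(A_if\zeta)^*\big).$$

If $\Omega_i$ is a simple level, $R_i$ is well defined, because $F_i$ is even under inversion and the dipole mode is odd.

**Result 2 (Appendix B).** *Whenever the corresponding projected level is simple,*

$$\omega_x^2=1-\frac{\lambda^2}{\eta^2}\Big[\|\partial_yf\|^2+\lambda^2R_x\Big]+O(\eta^{-4}),\tag{10}$$

$$\omega_y^2=b+\frac{\lambda^2}{\eta^2}\Big[g_*\!\int\! f^4+\lambda^2\|\partial_yf\|^2-\|\partial_xf\|^2-\lambda^2R_y\Big]+O(\eta^{-4}),\tag{11}$$

*where $g_*=\frac14(g+g_{+-})(1-s^2)+\frac12\delta s^2$.*

The coefficient $g_*$ jumps from $g/2$ to $0$ at the miscible-immiscible transition.

We next consider the rotons. By Result 1, their frequencies tend to the $\Delta_j$ of Eq. (8) as $\eta\to\infty$. Set $\gamma=g_{+-}/g>1$. In a uniform gas the gap would be $(\gamma-1)\mu$, but the trap changes this law.

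Let $\nu$ be the Hastings-McLeod function [10]. It is the unique solution of

$$\nu''=z\nu+\nu^3,\qquad \nu\sim\sqrt{-z}\ \ (z\to-\infty),\qquad \nu\to0\ \ (z\to+\infty).$$

It is positive, and $\inf(z+3\nu^2)>0$ by Lemma 2.2 of Ref. [11], after rescaling. With $\mathcal L=-\partial_z^2+z+3\nu^2$, the equations $\mathcal L\xi_1=\nu'$ and $\mathcal L\xi_2=z^2\nu$ therefore have unique polynomially bounded solutions.

Let $e_\gamma$ and $\varphi$ be the lowest eigenvalue and the normalized positive eigenfunction of $-\partial_z^2+z+\gamma\nu^2$. We have $e_\gamma>0$, since $\nu$ is a positive zero-energy solution at $\gamma=1$. Define

$$c=\int\Big[\frac b4\left(z^2-2\gamma\nu\xi_2\right)+\gamma\nu\xi_1\Big]\varphi^2\,dz .$$

**Result 3 (Appendix C).** *Fix $\gamma>1$ and $\lambda$, let $g\to\infty$, and put $E=(b\mu)^{1/3}$. For each fixed $n=0,1,\dots$, both $\Delta_{2n}$ and $\Delta_{2n+1}$ equal*

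$$e_\gamma E+\frac1E\left[c+\Big(n+\frac12\Big)\lambda\sqrt{\frac{e_\gamma}{3}}\,\right]+o(E^{-1}).\tag{12}$$

*The eigenfunctions concentrate at the surface points $(0,\pm\sqrt{2\mu})$, with widths $O(E^{1/2})$ along $x$ and $O(E^{-1/2})$ along $y$.*

The gap thus grows only as $\mu^{1/3}$. Above it lies an evenly spaced ladder of doublets. Dipolar rotons, by contrast, are confined to the centre of the cloud [12].

The scale $\mu^{1/3}$ is the known scale of the condensate surface [13,14]. Gallo and Pelinovsky proved the one-dimensional analogue of the first term of Eq. (12) for $\gamma=3$ [11]. The selection of two points and the ladder come from the SOC mass anisotropy.

## III. Structure factor

With $\tau_D=1$ and $\tau_S=\sigma_z$, the density and spin DSFs per atom are [1]

$$S_{D,S}(\mathbf k,\omega)=\sum_{\omega_j>0}\left|\int e^{-i\mathbf k\cdot\mathbf r}\rho_j^{D,S}\right|^2\delta(\omega-\omega_j),\qquad \rho_j=\phi^\dagger\tau u_j+v_j^T\tau\phi.\tag{13}$$

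They are unchanged by the transformation from $\psi$ to $\phi$.

In the projected model, a density mode has $\rho^D=f(u_0+v_0)$ and $\rho^S=s\rho^D$. A spin mode has $\rho^D=0$ and $\rho^S=\sqrt{1-s^2}\,f(u_0+v_0)$. These functions are real, and they integrate to zero by Eq. (7). Both projected DSFs are therefore even in $\mathbf k$, independent of $\eta$, and zero at $\mathbf k=0$. For $\delta>0$ the rotons carry no weight at all. The asymmetry and the nonzero $\mathbf k\to0$ weights reported in Ref. [9] are thus not properties of that model.

The full Hamiltonian does produce an asymmetry. By the *weight of a level* we mean the sum of the weights in Eq. (13) over the $m$ modes of Result 1(b).

**Result 4 (Appendix D).** *The weight of every positive level is given by the expansions of Result 1 with error $O(\epsilon^N)$, uniformly in $\mathbf k$.*

*In particular, let $\delta>0$ and $s=1$, and take $\mathbf k=-2\eta\,\mathbf e_x+\mathbf q$ with $\mathbf q$ bounded. A roton level $\Delta$ has the weights*

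$$Z_D=\frac{\lambda^2}{4\eta^2}\sum_{\Delta_j=\Delta}\left|\int e^{-i\mathbf q\cdot\mathbf r}\chi_j\,(q_yf+2i\partial_yf)\right|^2+O(\eta^{-3}),\tag{14}$$

$$Z_S=\frac{\lambda^2q_y^2}{4\eta^2}\sum_{\Delta_j=\Delta}\left|\int e^{-i\mathbf q\cdot\mathbf r}\chi_jf\right|^2+O(\eta^{-3}).\tag{15}$$

*At $-\mathbf k$, both weights are smaller than every power of $1/\eta$. For $s=-1$ the two directions are exchanged.*

On the axis $q_y=0$, only the density probe sees the rotons at leading order. It couples to them through $\partial_yf$, so this signal has no counterpart in the uniform gas. By completeness of the $\chi_j$, the leading terms of Eq. (14) sum over all levels to $\lambda^2(q_y^2+4\|\partial_yf\|^2)/4\eta^2$.

## IV. Conclusion

We have obtained the ground state, the low-lying spectrum and the structure factors of the trapped anisotropic SOC condensate to every order in $1/\eta$. The band projection gives only the leading term. The shifts of the dipole frequencies and the one-sided roton signal both enter at order $\eta^{-2}$. In a large immiscible cloud the rotons lie at two points of the surface, far below the gap of the uniform gas.

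These results hold within zero-temperature GP theory. The expansion is asymptotic at fixed interactions, and Eq. (12) describes the limit $\eta\to\infty$ followed by $g\to\infty$. We make no accuracy claim for the full model at the values $\eta\le2$ used in Ref. [9], although our statements about the projected model hold for every $\eta$. Estimates uniform in $g$, and the Rashba limit $\lambda\to1$, are not covered.

## Appendix A: Details of the expansion in Section II B

We use the two-scale method of periodic homogenization [15] and three standard facts. The embedding $\mathcal H\subset L^p$ is compact for $2\le p<\infty$. The function $f$ is Schwartz. The projected linearized equations with Schwartz sources have Schwartz solutions, when they are solvable.

### 1. Uniform ellipticity

We have $\Gamma''=-\Gamma$, $\Gamma^2=\Gamma'^2=1$ and $\Gamma\Gamma'=i\sigma_z$. The large term in Eq. (3) is therefore $\frac{i\lambda}2(p_x\Gamma'p_y-p_y\Gamma'p_x)$. With $D=p_x+i\lambda\Gamma'p_y$, this gives

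$$h_\epsilon=\tfrac12D^\dagger D+\tfrac b2p_y^2+V,\qquad \tfrac{1-\lambda}2\mathbf p^2\le h_\epsilon-V\le\tfrac{1+\lambda}2\mathbf p^2\tag{A1}$$

for every $\eta$. Ground states then exist by compactness.

Call a trigonometric polynomial in $\theta$ with Schwartz coefficients a *profile*. A bar denotes the $\theta$-average, which is included in scalar products of profiles. Setting $\theta=2\eta x$ changes these products by less than any power of $\epsilon$. It also turns

$$\mathsf h=-2\epsilon^{-2}\partial_\theta^2-\epsilon^{-1}(2ip_x\partial_\theta+\lambda\Gamma p_y)+\tfrac12\mathbf p^2+V$$

into $h_\epsilon$. For $w$ independent of $\theta$, define

$$\mathsf Cw=w+\tfrac12\epsilon\lambda\Gamma p_yw+\tfrac i2\epsilon^2\lambda\Gamma'p_xp_yw .$$

Direct substitution gives

$$\mathsf h\mathsf Cw=h_0w+\epsilon\varrho+O(\epsilon^2),\qquad \bar\varrho=\tfrac12\lambda^2\sigma_zp_xp_y^2w.\tag{A2}$$

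Suppose that $\phi_\epsilon\rightharpoonup\phi$ weakly in $\mathcal H$. Two consequences follow.

(i) $\liminf\langle\phi_\epsilon,h_\epsilon\phi_\epsilon\rangle\ge\langle\phi,h_0\phi\rangle$. Indeed, strong $L^2$ convergence gives $\Gamma'\phi_\epsilon\rightharpoonup0$. Hence $D\phi_\epsilon=p_x\phi_\epsilon+i\lambda p_y(\Gamma'\phi_\epsilon)\rightharpoonup p_x\phi$, and Eq. (A1) applies.

(ii) If also $h_\epsilon\phi_\epsilon\rightharpoonup F$ in $L^2$, then $h_0\phi=F$. This follows by testing against $\mathsf Cw$ and using Eq. (A2).

### 2. Recursion for the ground state

The $\theta$-averaged energy is invariant under a global phase and under

$$\Phi(\theta)\mapsto e^{i\beta\sigma_z}\Phi(\theta+2\beta).$$

Time reversal $T\Phi=i\sigma_y\Phi^*$ commutes with $\mathsf h$, and $\Phi^\dagger T\Phi=0$ pointwise. For $\delta=0$ the energy is therefore also invariant under $\Phi\mapsto c_1\Phi+c_2T\Phi$ with $|c_1|^2+|c_2|^2=1$. This is the known Kramers degeneracy [2,16].

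We use the generators

- $A\in\{i\}$ for $\delta>0$,
- $A\in\{i,\ i\sigma_z+2\partial_\theta\}$ for $\delta<0$,
- $A\in\{i,\ T,\ iT\}$ for $\delta=0$.

In each case the vectors $Af\zeta$ span the kernel of the real-linear operator $K_0$ defined by the form (6).

Start from $\Phi=\mathsf Cf\zeta$ with chemical potential $\mu$. Suppose that, for some $n\ge1$, the stationary GP equation has residual $\epsilon^n\varrho+O(\epsilon^{n+1})$ and that $\|\Phi\|^2=1+\epsilon^na_n+O(\epsilon^{n+1})$. Add $\epsilon^n\mu_n$ to the chemical potential and update

$$\Phi\to\Phi+\epsilon^n\left[\mathsf Cw+\tfrac12\epsilon^2\partial_\theta^{-2}(\varrho-\bar\varrho)\right].\tag{A3}$$

Both errors gain one order provided that

$$K_0w=\mu_nf\zeta-\bar\varrho,\qquad 2\,\mathrm{Re}\langle f\zeta,w\rangle=-a_n.\tag{A4}$$

The residual is the gradient of an invariant functional, so it is real-orthogonal to every $A\Phi$. At leading order this says $\bar\varrho\perp\ker K_0$. We also have $f\zeta\perp\ker K_0$ and $\langle f,(L+2Gf^2)^{-1}f\rangle>0$. Hence Eq. (A4) has a unique solution $(w,\mu_n)$ with $w\perp\ker K_0$.

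This defines all the $\Phi_n$, smoothly in $\zeta$. Equation (A2) gives the stated $\Phi_1$. Each step respects the symmetries above and the map $(\epsilon,\mathbf r)\mapsto(-\epsilon,-\mathbf r)$.

### 3. Error estimate

Stop the recursion when both errors are $O(\epsilon^N)$, set $\theta=2\eta x$, and call the result $(\phi^\zeta,\mu^\zeta)$.

Using the normalized $\phi^\zeta$ as a trial state and applying (i), we find that true ground states are bounded in $\mathcal H$ and accumulate only on $f\mathcal Z$. Their total and interaction energies converge, so $\mu_\epsilon\to\mu$.

Choose $\zeta$ to minimize $\|\phi-\phi^\zeta\|_{L^2}$. The difference is then real-orthogonal to the derivatives of $\phi^\zeta$ along $\mathcal Z$. Put

$$\kappa_\epsilon=\|\phi-\phi^\zeta\|_{\mathcal H}+|\mu_\epsilon-\mu^\zeta|.$$

Suppose that $\kappa_\epsilon/\epsilon^N\to\infty$ along a sequence. Passing to a subsequence, we may assume that $\zeta$ converges, that $(\phi-\phi^\zeta)/\kappa_\epsilon\rightharpoonup w$, and that $(\mu_\epsilon-\mu^\zeta)/\kappa_\epsilon\to\hat\mu$.

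Subtract the two GP equations and divide by $\kappa_\epsilon$. The cubic terms converge in $L^2$, by compactness in $L^6$. Statement (ii), the normalization and the choice of $\zeta$ give

$$K_0w=\hat\mu f\zeta,\qquad\mathrm{Re}\langle f\zeta,w\rangle=0,\qquad w\perp\ker K_0.$$

Pairing the first equation with $w$ gives $w=0$, and then $\hat\mu=0$. It follows that $h_\epsilon(\phi-\phi^\zeta)/\kappa_\epsilon\to0$ in $L^2$. By Eq. (A1), the normalized difference tends to zero in $\mathcal H$. This contradicts the definition of $\kappa_\epsilon$ and proves (a).

### 4. Excitations

*Counting.* Let $\omega$ range over a compact set that avoids the projected spectrum. Suppose that $\|W_\epsilon\|_{\mathcal H}=1$ and $(\mathcal K-\omega\Sigma)W_\epsilon\to0$ in $L^2$. By (ii), every weak limit of $W_\epsilon$ is zero. Equation (A1) then gives $\|W_\epsilon\|_{\mathcal H}\to0$, a contradiction.

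By the Fredholm alternative, the resolvents therefore exist and are uniformly bounded from $L^2$ to $\mathcal H$. Along any sequence on which $\zeta$ converges, statement (ii) and compactness show that they converge in operator norm on $L^2$. The spectrum of $\Sigma\mathcal K$ in $|\omega|<\Lambda$ thus clusters at the projected levels. The Riesz projection $\Pi$ of each cluster has the projected rank.

*Positive levels.* Since $\mathcal K_0\ge0$, a level $\omega_0>0$ is semisimple and has a $\Sigma$-orthonormal basis $W^0=(W^0_1,\dots,W^0_m)$. Let $\mathsf K$ be the BdG operator on profiles, built from the series $\Phi$. We solve $\mathsf KW=\Sigma WM$ by the update (A3), using $\mathsf C^*$ in the hole block and starting from $W=\mathsf CW^0$, $M=\omega_0$.

A residual $\epsilon^n\varrho$ is removed by adding $\epsilon^nM_n$ to $M$ and solving

$$(\mathcal K_0-\omega_0\Sigma)w=\Sigma W^0M_n-\bar\varrho,\qquad M_n=\langle W^0,\bar\varrho\rangle.\tag{A5}$$

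The second equation is the solvability condition for the first, and we take $w\perp W^0$. Finally we multiply $W$ by the series $\langle W,\Sigma W\rangle^{-1/2}$ and conjugate $M$ accordingly. Then $M=\langle W,\mathsf KW\rangle$ is Hermitian. If $m=1$, $W^0$ has definite parity, and the symmetry $(\epsilon,\mathbf r)\mapsto(-\epsilon,-\mathbf r)$ gives $M(-\epsilon)=M(\epsilon)$.

Truncate at a sufficiently high order and set $\theta=2\eta x$. By (a), $\Sigma\mathcal KW=WM+O(\epsilon^N)$ in $L^2$. On a small fixed circle around $\omega_0$ we therefore have

$$(\omega-\Sigma\mathcal K)^{-1}W=W(\omega-M)^{-1}+O(\epsilon^N).$$

Contour integration with weights $1$ and $\omega$ gives

$$\Pi W=W+O(\epsilon^N),\qquad \Sigma\mathcal K\,\Pi W=\Pi W\,M+O(\epsilon^N).\tag{A6}$$

So $\Pi W$ is a basis of the exact spectral subspace, and it is $\Sigma$-orthonormal up to $O(\epsilon^N)$. After exact orthonormalization, $\Sigma\mathcal K$ is represented on this subspace by a Hermitian matrix $M+O(\epsilon^N)$. Weyl's inequality proves (b).

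*The zero level.* By symmetry, the series $W_A=(A\Phi,(A\Phi)^*)$ satisfy $\mathsf KW_A=0$. Take $A=i$, and for $\delta<0$ also $A=i\sigma_z+2\partial_\theta$. For every listed generator $A'$,

$$\langle W_{A'},\Sigma W_A\rangle=2i\,\mathrm{Im}\langle A'\Phi,A\Phi\rangle=0.$$

This holds because the linear generators are commuting anti-Hermitian operators and $\Phi^\dagger T\Phi=0$. Hence $\mathsf KY_A=\Sigma W_A$ can be solved to every order by the same recursion.

By Eq. (6), the $W_A$ and $Y_A$ at $\epsilon=0$ form a basis of the generalized null space of $\Sigma\mathcal K_0$. Equation (A6) therefore holds for this cluster with $M^2=0$, and the exact eigenvalues are $O(\epsilon^{N/2})$. Running the whole argument with $2N$ in place of $N$ proves (c).

## Appendix B: Details of the dipole frequencies

By Result 1 it suffices to compute with formal series. For a $\theta$-independent spinor $a$, define the isometry

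$$Ua=(\cos\vartheta+\Gamma\sin\vartheta)a,\qquad \tan2\vartheta=\frac{\epsilon\lambda p_y}{1+\epsilon\sigma_zp_x}.$$

Diagonalizing a $2\times2$ matrix gives $(\mathsf h-V)U=UE_-$, where

$$E_-=\tfrac12(p_x^2+bp_y^2)+\tfrac12\epsilon\lambda^2\sigma_zp_xp_y^2+\epsilon^2\left(\tfrac18\lambda^4p_y^4-\tfrac12\lambda^2p_x^2p_y^2\right)+O(\epsilon^3).\tag{B1}$$

We also have $U^\dagger VU=V+\epsilon^2\lambda^2/8+O(\epsilon^3)$.

Write the ground state together with its linear fluctuation as $Ua+\Phi^\perp$, with $U^\dagger\Phi^\perp=0$. The equation for $\Phi^\perp$ has the invertible leading operator $-2\epsilon^{-2}\partial_\theta^2$ and a source of order $\epsilon$. Hence $\Phi^\perp=O(\epsilon^3)$. Through order $\epsilon^2$, the field $a$ therefore obeys the GP dynamics of the averaged energy of $Ua$. Only $V$ breaks the translation invariance of this energy.

Let $X$ and $P$ be the deviations of $\langle x_i\rangle$ and $\langle p_i\rangle$ from equilibrium. Up to a global phase, write $a=e^{iPx_i}\tilde a(\mathbf r-X\mathbf e_i,t)$. At $\epsilon=0$ the dipole motion is rigid, so the fluctuation of $\tilde a$ is $O(\epsilon)$. The linearized Ehrenfest equations are

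$$\dot P=-X,\qquad \dot X=\frac P{m_i}+\epsilon\lambda^2\langle A_i\rangle_1+O(\epsilon^3).$$

Here $\langle A_i\rangle_1$ is the fluctuation of the expectation value in $\tilde a$, and $1/m_i$ is the second derivative of the energy under a boost of the ground state.

In this frame $\tilde a$ is driven by

$$(X+\dot P)x_i+(\Omega_i^2P-\dot X)p_i+\epsilon\lambda^2PA_i+O(\epsilon^2).$$

The first term vanishes and the second is $O(\epsilon^2)$. Linear response gives $\langle A_i\rangle_1=-\epsilon\lambda^2R_iP+O(\epsilon^2)$, so

$$\omega_i^2=1/m_i-\epsilon^2\lambda^4R_i+O(\epsilon^3).\tag{B2}$$

It remains to find the masses. Equation (B1) contributes $1-\epsilon^2\lambda^2\|\partial_yf\|^2$ to $1/m_x$. Its contribution to $1/m_y$ is

$$b+\epsilon\lambda^2\langle\sigma_zp_x\rangle+\epsilon^2\left(\tfrac32\lambda^4\|\partial_yf\|^2-\lambda^2\|\partial_xf\|^2\right).$$

From $\Phi_1$ and $L^{-1}p_xf=ixf$ we find, to leading order,

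$$\langle\sigma_zp_x\rangle=-\epsilon\lambda^2\int xf\,\partial_x\partial_y^2f=-\tfrac12\epsilon\lambda^2\|\partial_yf\|^2 .$$

The averaged interaction has no term of order $\epsilon$. Its term of order $\epsilon^2$ contains exactly two $y$-derivatives and no $x$-derivative. Its coefficient of $P^2$ is therefore found by setting $2\vartheta=\epsilon\lambda P$, which gives

$$n=f^2(1+\zeta^\dagger\Gamma\zeta\,\sin2\vartheta),\qquad s_z=sf^2\cos2\vartheta .$$

The average of $(\zeta^\dagger\Gamma\zeta)^2$ is $(1-s^2)/2$. Equation (2) thus adds $\epsilon^2\lambda^2g_*\int f^4$ to $1/m_y$.

Substitution in Eq. (B2) gives Eqs. (10) and (11). The terms of order $\epsilon^3$ vanish by Result 1(b).

## Appendix C: Details of the roton levels

Put $y=\sqrt b\,Y$ and $\Psi=\sqrt g f$. In the coordinates $(x,Y)$,

$$-\tfrac12\nabla^2\Psi+(V-\mu)\Psi+\Psi^3=0,\qquad V=\tfrac12(x^2+bY^2).\tag{C1}$$

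The roton operator is $-\frac12\nabla^2+V-\mu+\gamma\Psi^2$, and $\mu\to\infty$ as $g\to\infty$. Below, $\tilde O$ denotes a bound up to powers of $\ln E$.

Let $t$ be arclength on the ellipse $V=\mu$, and let $d$ be the outward normal distance. On the ellipse, $|\nabla V|^2=2b\mu+\lambda^2x^2$. Define

$$\ell=(2|\nabla V|)^{-1/3},\qquad E_t=\frac1{2\ell^2}=\left(E^3+\tfrac12\lambda^2x^2\right)^{1/3},\qquad z=\frac d\ell.\tag{C2}$$

Let $V_{nn}$ and $V_{tt}$ be the normal and tangential components of the Hessian of $V$. Then $V-\mu=E_t(z+\ell^4V_{nn}z^2)$ exactly, and the curvature is $\kappa=2\ell^3V_{tt}$. Each $t$-derivative of these coefficients gains a factor $O(E^{-3/2})$.

### 1. Bounds on the condensate

The leading surface profile is known [13,14]. We derive here the two-term form that we need. We use the comparison principle for equations of the type (C1): on a closed disc, a positive supersolution lies above any nonnegative subsolution that vanishes on the boundary [17].

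The maximum principle gives $\Psi^2\le\mu$. Around a point with $V<\mu$, take a disc of radius $E^{-1/2}$. Both the variation of $V$ on the disc and its lowest Dirichlet eigenvalue are $O(E)$. Using a multiple of the Dirichlet eigenfunction as a subsolution gives

$$\Psi^2\ge\mu-V-CE.\tag{C3}$$

For large $R$, let $w_R$ be the positive Dirichlet solution of $-\nabla^2w+zw+w^3=0$ on a disc of radius $R$, with $z$ a Cartesian coordinate [17]. By comparison, $w_R$ increases with $R$ and $w_R\le\nu$.

The limit depends only on $z$, because any translated disc lies inside a larger one. It obeys $w^2\ge-z-C$ by the argument for Eq. (C3). By uniqueness of the Hastings-McLeod solution, the limit is $\nu$.

On a disc of radius $R\ell$ about a surface point, $(V-\mu)/E_t=z+o(1)$. Comparing with a slightly shifted $w_R$, and then letting $R\to\infty$, gives

$$\Psi/\sqrt{E_t}\ge\nu(z)-o(1),\tag{C4}$$

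uniformly in $t$ and for bounded $z$.

### 2. The surface profile

In the strip $|d|\le d_0=E^{-1/2}\ln^2E$, set

$$\Psi_a=\sqrt{E_t}\left[\nu+\ell^4(2V_{tt}\xi_1-V_{nn}\xi_2)\right].$$

The correction cancels the curvature term $-\kappa\ell\nu'$ and the term $\ell^4V_{nn}z^2\nu$. The residual in Eq. (C1) is then $\tilde O(E^{-5/2})$. Hence

$$\left(-\tfrac12\nabla^2+Q\right)(\Psi-\Psi_a)=\tilde O(E^{-5/2}),\qquad Q=V-\mu+\Psi^2+\Psi\Psi_a+\Psi_a^2.$$

Throughout the strip, $Q\ge c_0E$ for some $c_0>0$. For bounded $z$ this follows from Eq. (C4) and $\inf(z+3\nu^2)>0$. For large negative $z$ it follows from Eq. (C3). For large positive $z$ it follows from $Q\ge V-\mu$.

For small $c_1>0$, the maximum principle now gives

$$|\Psi-\Psi_a|\le\tilde O(E^{-7/2})+C\sqrt\mu\,\frac{\cosh(c_1\sqrt E\,d)}{\cosh(c_1\sqrt E\,d_0)}.$$

The last term is smaller than any power of $1/E$ for $|d|\le d_0/2$. There the roton potential is

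$$E_t\left[z+\gamma\nu^2+\ell^4P_t(z)\right]+\tilde O(E^{-3}),\qquad P_t=V_{nn}(z^2-2\gamma\nu\xi_2)+4\gamma V_{tt}\nu\xi_1.\tag{C5}$$

### 3. Reduction to the surface

By Eq. (C3), the roton potential is everywhere at least $\min(1,\gamma-1)|V-\mu|-CE$. For $|d|\ge d_0/4$ it therefore exceeds a positive multiple of $E\ln^2E$. Agmon's weighted estimate then shows that a Dirichlet condition at $|d|=d_0/2$ changes eigenvalues of size $O(E)$ by less than any power of $1/E$.

Absorb the Jacobian $(1+\kappa d)^{1/2}$ into the wavefunction. This adds a potential $O(E^{-3})$. The tangential kinetic energy carries a factor $1+\tilde O(E^{-2})$. On each normal line, extend the wavefunction by zero and decompose it as

$$\chi=\alpha(t)\varphi_t(d)+\chi^\perp,\qquad \varphi_t=\ell^{-1/2}\varphi(d/\ell),\qquad \chi^\perp\perp\varphi_t.$$

The leading normal operator has a gap of order $E$, and the perturbation in Eq. (C5) is $\tilde O(E^{-1})$. By the Cauchy-Schwarz inequality, the normal energy is at least

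$$\left[\mathcal V(t)-\tilde O(E^{-3})\right]|\alpha|^2+(e_\gamma+c_2)E\|\chi^\perp\|^2,\qquad \mathcal V=e_\gamma E_t+\frac{\langle\varphi,P_t\varphi\rangle}{4E_t},$$

with $c_2>0$. Since $\|\partial_t\varphi_t\|=O(E^{-3/2})$, we also have

$$\|\partial_t\chi\|^2\ge\left|\alpha'-\langle\partial_t\varphi_t,\chi^\perp\rangle\right|^2\ge(1-E^{-2})|\alpha'|^2-CE^{-1}\|\chi^\perp\|^2 .$$

The trial functions $\alpha\varphi_t$, cut off in $d$, give matching upper bounds. By the min-max principle, each fixed $\Delta_j$ lies, up to $\tilde O(E^{-3})$, between the corresponding eigenvalues of

$$-\tfrac12\left[1\pm\tilde O(E^{-2})\right]\partial_t^2+\mathcal V(t).\tag{C6}$$

By Eq. (C2), $E_t$ has exactly two minima, both at $x=0$. At these points $V_{nn}=b$ and $V_{tt}=1$, so $\langle\varphi,P_t\varphi\rangle=4c$. Measuring $t$ from either minimum,

$$E_t=E+\frac{\lambda^2t^2}{6E^2}+O\!\left(\frac{t^4}{E^5}\right).$$

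After division by $E$ and rescaling to a fixed ellipse, Eq. (C6) is a semiclassical operator with parameter $E^{-2}$ and two nondegenerate wells. The harmonic approximation theorem [18] states that its low eigenvalues are those of the direct sum of the two local oscillators, with an error small compared with their level spacing.

Each oscillator has bottom $e_\gamma E+c/E$ and frequency $\lambda\sqrt{e_\gamma/3}/E$. This proves Eq. (12). The lower bounds above also give $\|\chi^\perp\|^2=O(E^{-2})$ and $\int(E_t-E)|\alpha|^2dt=O(E^{-1})$, which is the stated localization.

## Appendix D: Details of the matrix elements in Section III

The weight of a level is the same in every $\Sigma$-orthonormal basis. By Result 1 and the Cauchy-Schwarz inequality, the expansions give each transition density up to $O(\epsilon^N)$ in $L^1$. The Fourier transforms then have the same error, uniformly in $\mathbf k$.

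Take $\delta>0$ and $\zeta=(1,0)^T$. The symmetry $\Phi(\theta)\mapsto e^{i\beta(\sigma_z-1)}\Phi(\theta+2\beta)$ fixes the ground-state series and commutes with the recursion (A5). It leaves density modes invariant and multiplies roton modes by $e^{-2i\beta}$.

To all orders, the transition density of a density mode is therefore independent of $\theta$, while that of a roton is $e^{-i\theta}$ times a Schwartz function. Near $\mathbf k=2\eta\,\mathbf e_x$, both Fourier transforms are smaller than any power of $\epsilon$. Near $-2\eta\,\mathbf e_x$, only the rotons contribute.

Keeping the leading term in each spinor component, we have

$$\phi=\begin{pmatrix}f\\ \tfrac12\epsilon\lambda e^{i\theta}p_yf\end{pmatrix},\qquad u=\begin{pmatrix}\tfrac12\epsilon\lambda e^{-i\theta}p_y\chi_j\\ \chi_j\end{pmatrix}.$$

The order-$\epsilon$ term of $v$ is independent of $\theta$, and the symmetry forces it to vanish. Hence

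$$\rho_j^{D,S}=-\tfrac i2\epsilon\lambda\,e^{-2i\eta x}\left(f\,\partial_y\chi_j\mp\chi_j\,\partial_yf\right)+O(\epsilon^2),$$

with the upper sign for $D$. The density element is the trapped form of the intervalley spinor overlap of Ref. [2]. A Fourier transform and one integration by parts give Eqs. (14) and (15). Time reversal gives the case $s=-1$.
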